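\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\bxi{\boldsymbol{\xi}}
\newcommand\ba{\boldsymbol{a}}
\newcommand\bb{\boldsymbol{b}}
\newcommand\bc{\boldsymbol{c}}
\newcommand\bj{\boldsymbol{j}}
\newcommand\bk{\boldsymbol{k}}
\newcommand\bn{\boldsymbol{n}}
\newcommand\bq{\boldsymbol{q}}
\newcommand\br{\boldsymbol{r}}
\newcommand\bs{\boldsymbol{s}}
\newcommand\bt{\boldsymbol{t}}
\newcommand\bu{\boldsymbol{u}}
\newcommand\bv{\boldsymbol{v}}
\newcommand\bw{\boldsymbol{w}}
\newcommand\bx{\boldsymbol{x}}
\newcommand\by{\boldsymbol{y}}
\newcommand\bz{\boldsymbol{z}}
\newcommand\bC{\boldsymbol{C}}
\newcommand\bJ{\boldsymbol{J}}
\newcommand\bW{\boldsymbol{W}}
\newcommand\mE{\mathbf{E}}
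\newcommand\mH{\mathbf{H}}
\newcommand\mI{\mathbf{I}}
\newcommand\mP{\mathbf{P}}
\newcommand\mT{\mathbf{T}}
\newcommand\mY{\mathbf{Y}}
\newcommand\cL{\mathcal{L}}
\newcommand\cP{\mathcal{P}}
\newcommand\R{\mathbb{R}}
\newcommand\ri{\mathrm{i}}
\newcommand\av[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title[Globally hyperbolic moment systems in closed form]
{On Globally Hyperbolic 13- and 14-Moment Systems in Closed Form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We close the 14-moment equations of gas kinetic theory by one algebraic
rule: all third moments of the vector $(\bxi,|\bxi|^2)$ vanish about a
suitable point. The resulting 3D system is conservative, Galilean
invariant and exact for Maxwellians. It has a strictly convex entropy in
closed form, so it is symmetric hyperbolic at every realizable state, and
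its equilibria are nonlinearly stable. On the boundary of realizability it
reduces to a conservative 13-moment system which is hyperbolic for all
pressure tensors and heat fluxes, though not exact for Maxwellians. The
same rule gives a globally hyperbolic second-order model of radiative
transfer with speeds below that of light.
\end{abstract}

\maketitle

\section{Introduction}
Moment systems have served as models of rarefied gases since the work of
Grad \cite{Grad}, and loss of hyperbolicity has been their most persistent
defect. Cai, Fan and Li \cite{CFL13} discovered that the defect is worse in
3D than in 1D: Grad's 13-moment system has complex characteristic speeds
arbitrarily close to equilibrium. They also gave a modified system, which
is hyperbolic while a dimensionless heat flux stays small. What one would
like to have is a system which contains the heat flux, keeps the
conservation form and the Galilean invariance of the moment equations, has
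fluxes given by a formula, and is hyperbolic at every state of the gas.

The known constructions give up some of these properties. The
regularizations of \cite{CFLreg,CFLframe} and the learned closures of
\cite{KZL} are globally hyperbolic but not conservative. Levermore's
closure \cite{Levermore} has no closed form beyond the ten-moment Gaussian
model, which carries no heat flux, and it is undefined at some states next
to equilibrium \cite{Junk,JU}. The closures of \cite{AvB} need a background
distribution and the solution of a minimization problem. Explicit 3D
closures are proposed in \cite{Pearson,MT,BR}, but we know of no proof of
global hyperbolicity for any of them. In one velocity dimension the problem
is solved by HyQMOM and the related Gramian closures \cite{FL,ZCHY,YOT},
which rest on orthogonal polynomials of one variable.

In this paper we solve the problem for the standard 14 moments in 3D, and
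for their analogues in any dimension. Write $\av{\cdot}$ for a moment. Let
$\bw$ be the velocity which minimizes $\av{|\bxi-\bw|^4}$, and put
$\bv=\bxi-\bw$ and $\kappa=\av{|\bv|^4}/\av{|\bv|^2}$. The closure is
\begin{equation}\label{eq:explicit}
\av{v_iv_jv_k}=0,\qquad
\av{v_iv_j|\bv|^2}=\kappa\av{v_iv_j},\qquad
\av{v_i|\bv|^4}=-\kappa^2\av{v_i}.
\end{equation}
To evaluate it one solves a single monotone scalar equation. It is analytic
on the whole realizable set, exact for Maxwellians, and represented by a
positive measure. Our major result, Theorem \ref{thm:main}, gives an
explicit strictly convex entropy for the closed system, which is therefore
symmetric hyperbolic with no smallness condition. The system yields the
Navier--Stokes and Fourier laws, and its equilibria are nonlinearly stable
for Maxwell molecules. We also obtain a conservative and globally
hyperbolic 13-moment system (Theorem \ref{thm:13}). The proofs use the fact
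that the 14 moments are the quadratic moments on a quadric. Hence they also
cover the nine-moment equations of 3D radiative transfer, for which an
explicit closure was studied in \cite{LiLi}.

Parts of the ansatz have precedents. To first order in the heat flux, our
third moments are those of \cite{CFL13}. Closing by a few atoms placed
around a distinguished velocity is the idea of \cite{FLV}, where the mean
velocity is used, and the boundary of the realizable set is a building
block in \cite{MT}. Our results also have limits. The entropy is not
Boltzmann's and gives no $H$-theorem. The linearized system differs from
Grad's in two coefficients, so we claim no accuracy beyond Navier--Stokes
order. The 13-moment system is not exact for Maxwellians.

Section \ref{sec:alg} collects three algebraic lemmas, and Section
\ref{sec:kin} describes the moment equations. The closure is derived and
its hyperbolicity is proved in Section \ref{sec:new}. Section \ref{sec:eq}
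treats the equilibrium, and Section \ref{sec:con} concludes the paper.

\section{Preliminaries from linear algebra}\label{sec:alg}
All spaces in this section are real and finite dimensional. A
\emph{symmetrizer} of a linear map is an inner product for which the map is
self-adjoint. A map with a symmetrizer is real diagonalizable.

\begin{lemma}\label{lem:tri}
Let $N$ be an invariant subspace of a linear map $A$. Suppose that $A|_N$
and the map induced on the quotient by $N$ have symmetrizers and no common
eigenvalue. Then $A$ has a symmetrizer, which is analytic in any parameters
in which the data are analytic.
\end{lemma}
\begin{proof}
In an adapted basis,
$A=\left(\begin{smallmatrix}A_1&C\\0&A_2\end{smallmatrix}\right)$. The
invariant complements of $N$ are the graphs of the solutions $K$ of
$KA_2-A_1K=C$. Since the spectra are disjoint, this Sylvester equation has
exactly one solution, and the solution is analytic in the data. Identify
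the invariant complement with the quotient, and declare it orthogonal to
$N$.
\end{proof}

\begin{lemma}\label{lem:quad}
Let $M,G,H$ be self-adjoint maps of a Euclidean space, with $M$ and $G$
positive definite. Define $B(\by,\br)=(\by',\br')$ by $M\by'=G\br-H\by$ and
$\br'=\by$. Then $B$ is invertible and has the symmetrizer $\diag(M,G)$.
Its eigenvalues are the roots of $\det(\lambda^2M+\lambda H-G)$.
\end{lemma}
\begin{proof}
The product
$\diag(M,G)B=\left(\begin{smallmatrix}-H&G\\G&0\end{smallmatrix}\right)$ is
self-adjoint and invertible. For the eigenvalues, substitute
$\by=\lambda\br$.
\end{proof}

Let $\mT$ be a positive semidefinite $D\times D$ matrix. We give its range
$N$ the inner product $(\mT\ba,\mT\bb)_{\mT}=\ba^T\mT\bb$. For a symmetric
matrix $\mH$ we put
\begin{equation}\label{eq:L}
\cL(\mH)=\tr(\mT\mH)\,\mI+2\,\mT\mH .
\end{equation}

\begin{lemma}\label{lem:L}
The map $\cL(\mH)$ leaves $N$ invariant, is self-adjoint on $N$, and acts
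on $\R^D/N$ as the scalar $\tr(\mT\mH)$. If the quadratic form of $\mH$ is
nonnegative and not identically zero on $N$, then $\tr(\mT\mH)>0$, and
$\cL(\mH)$ is positive definite on $N$ and invertible on $\R^D$.
\end{lemma}
\begin{proof}
The matrix $\mT\mH$ maps into $N$, and for $\by,\br\in N$ we have
\[
(\by,\cL(\mH)\br)_{\mT}=\tr(\mT\mH)(\by,\br)_{\mT}+2\by^T\mH\br .
\]
Moreover $\mT=\sum_i\bt_i\bt_i^T$ for some basis $(\bt_i)$ of $N$, so that
$\tr(\mT\mH)=\sum_i\bt_i^T\mH\bt_i$.
\end{proof}

\section{Kinetic equations and moment systems}\label{sec:kin}

\subsection{The 13 and 14 moments}
Let $d\geqslant2$. The phase density $f(t,\bx,\bxi)$, with
$\bx,\bxi\in\R^d$, satisfies the Boltzmann equation
$\partial_tf+\bxi\cdot\nabla_{\bx}f=Q(f,f)$. We write
$\av\phi=\int\phi f\,\mathrm d\bxi$ and sum over repeated indices. Then
\begin{equation}\label{eq:mom}
\partial_t\av\phi+\partial_{x_k}\av{\xi_k\phi}
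=\int\phi\,Q(f,f)\,\mathrm d\bxi,\qquad
\phi\in\{1,\ \xi_i,\ \xi_i\xi_j,\ \xi_i|\bxi|^2,\ |\bxi|^4\}.
\end{equation}
For $d=3$ these are the 14-moment equations, and omitting $|\bxi|^4$ gives
the 13-moment equations. We keep these names for all $d$. With
$\bC=\bxi-\bu$, the macroscopic quantities are
\[
\rho=\av1,\quad \rho\bu=\av\bxi,\quad \mP=\av{\bC\bC^T},\quad
\rho\theta=\tfrac1d\tr\mP,\quad \bq=\tfrac12\av{\bC|\bC|^2}.
\]

For $d=3$ put also $\sigma=\mP-\rho\theta\mI$ and
$\Delta=\av{|\bC|^4}-15\rho\theta^2$. For Maxwell molecules the right-hand
side of \eqref{eq:mom} needs no closure \cite{Struchtrup}. Collisions keep
$\rho,\bu,\theta$ fixed and change $\sigma,\bq,\Delta$ at the rates
\begin{equation}\label{eq:coll}
-\frac{\rho\theta}{\mu}\,\sigma,\qquad
-\frac23\frac{\rho\theta}{\mu}\,\bq,\qquad
-\frac23\frac{\rho\theta}{\mu}
\Big(\Delta+\frac{\sigma_{ij}\sigma_{ij}}{\rho}\Big),
\end{equation}
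where the viscosity $\mu$ is proportional to $\theta$. Hyperbolicity does
not depend on the collision term.

\subsection{Moments on a quadric}
We regard $f$ as a measure on a quadric $\{\bz\in\R^D:\gamma(\bz)=0\}$, and
treat two cases together:
\begin{align*}
&\text{(G) gas:} && D=d+1, && \bz=(\bxi,z_D), && \gamma=|\bxi|^2-z_D;\\
&\text{(R) radiation:} && D=d, && \bz=\bxi, && \gamma=|\bxi|^2-1.
\end{align*}
In case (R) the particles have unit speed and moments are integrals over
the sphere. We identify $\R^d$ with the first $d$ coordinates of $\R^D$,
and denote by $\mE$ the orthogonal projection onto them.

Let $\cP_m$ be the space of polynomials in $\bz$ of degree at most $m$. In
case (G), the restrictions of $\cP_2$ to the quadric are exactly the
combinations of the functions $\phi$ in \eqref{eq:mom}. In case (R) with
$d=3$, they give the nine moments of order at most two.

\begin{definition}
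A \emph{moment vector} is a linear functional $U=\av\cdot$ on $\cP_2$ with
$\av\gamma=0$. The \emph{realizable set} $\Omega$ consists of the moment
vectors with $\av{\ell^2}>0$ for all nonzero $\ell\in\cP_1$. A
\emph{closure} extends each $U$ to a linear functional on $\cP_3$ such that
\begin{equation}\label{eq:compat}
\av{\ell\gamma}=0\quad\text{for all }\ell\in\cP_1 .
\end{equation}
\end{definition}

The set $\Omega$ is an open convex cone. It contains the moments of every
nonzero density $f\geqslant0$ for which they are finite. A closure defines
the fluxes $F_k(U)\colon\phi\mapsto\av{\xi_k\phi}$, and so a system in
conservation form,
\begin{equation}\label{eq:sys}
\partial_tU+\partial_{x_k}F_k(U)=\mathcal Q(U).
\end{equation}
It is \emph{hyperbolic} at $U$ if $A(U,\bn)=n_kF_k'(U)$ is real
diagonalizable for all unit vectors $\bn\in\R^d$. It is \emph{symmetric
hyperbolic} if these maps have a common symmetrizer which is smooth in $U$.

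\section{The new moment systems}\label{sec:new}
We first define the closure, and then study its entropy, its characteristic
speeds and its restriction to 13 moments.

\subsection{Derivation of the closure}
For a point $\bW\in\R^D$, put $\bw=\mE\bW$ and $\bc=\bz-\bW$. We extend $U$
to $\cP_3$ by the rule
\begin{equation}\label{eq:rule}
\av{c_ic_jc_k}=0,\qquad i,j,k=1,\dots,D.
\end{equation}
The point $\bW$ will be fixed by \eqref{eq:compat}. We use the notation
\[
\bj=\av\bc,\qquad \mT=\av{\bc\bc^T},\qquad e=\tr(\mT\mE),\qquad
\kappa=-\gamma(\bW),
\]
and, when $\kappa>0$, $\bJ=\nabla\gamma(\bW)/\kappa$. Taylor's formula
reads
\begin{equation}\label{eq:taylor}
\gamma=-\kappa+\kappa\,\bJ\cdot\bc+\bc^T\mE\bc .
\end{equation}
The upper left $d\times d$ block of $\mT$ is denoted by $\mT_0$.

\begin{lemma}\label{lem:center}
For every moment vector with $\rho>0$ and $\mP>0$, there is exactly one
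$\bW$ for which \eqref{eq:rule} satisfies \eqref{eq:compat}, and it is
analytic in $U$. Let $\Omega_1$ be the open set of such vectors with
$\kappa>0$. On $\Omega_1$ we have
\begin{equation}\label{eq:chart}
\bj=\mT\bJ,\qquad \rho=\bJ^T\mT\bJ+e/\kappa ,
\end{equation}
and $(\bW,\mT)$ are analytic coordinates. Moreover
$\Omega=\{U\in\Omega_1:\mT>0\}$.
\end{lemma}
\begin{proof}
The polynomial $\psi=\gamma-|\bxi-\bw|^2=-\kappa+\nabla\gamma(\bW)\cdot\bc$
lies in $\cP_1$ and depends on $\bW$ only through $\bw$. We have
$\av\psi=-e<0$. Under \eqref{eq:rule}, condition \eqref{eq:compat} is
equivalent to $\av{\bc\,\psi}=0$.

The function $\bw\mapsto\av{\psi^2}$ has gradient $4\av{(\bxi-\bw)\psi}$
and Hessian $8\mT_0+4e\mI\geqslant8\mP$. Hence it has exactly one critical
point, which is analytic in $U$. This solves the first $d$ equations of
$\av{\bc\,\psi}=0$, and determines $\bW$ in case (R). In case (G), the
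functions $\xi_i-w_i$ and $\psi+\kappa$ span the same space as the
components of $\bc$. The remaining equation is thus
$\av{(\psi+\kappa)\psi}=0$, that is,
\begin{equation}\label{eq:kappa}
\av{\psi^2}=\kappa e .
\end{equation}
It determines $\kappa$, and with it $W_D=|\bw|^2+\kappa$.

Equation \eqref{eq:kappa} holds in both cases, so $\Omega\subset\Omega_1$.
Inserting \eqref{eq:taylor} into $\av{\bc\,\gamma}=0$ and $\av\gamma=0$
gives \eqref{eq:chart}. So the map $U\mapsto(\bW,\mT)$ has an analytic left
inverse. Both sides have dimension $D(D+3)/2$, and hence the map is a
chart. Clearly $\mT>0$ on $\Omega$. Conversely, if $U\in\Omega_1$ and
$\mT>0$, then the Schur complement $\rho-\bj^T\mT^{-1}\bj=e/\kappa$ is
positive, so $U\in\Omega$.
\end{proof}

In case (G) we have $\psi=-|\bv|^2$ on the quadric, where $\bv=\bxi-\bw$.
Thus $\av{\bv|\bv|^2}=0$ and $\kappa=\av{|\bv|^4}/\av{|\bv|^2}$. The rule
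\eqref{eq:rule} says that the third moments of $(\bv,|\bv|^2-\kappa)$
vanish, and those which enter the fluxes give \eqref{eq:explicit}. With
$\bs=\bw-\bu$, the equation for $\bw$ becomes
\begin{equation}\label{eq:s}
\big[(\tr\mP+\rho|\bs|^2)\mI+2\mP\big]\bs=2\bq .
\end{equation}
Inverting the bracket and taking norms leaves one monotone equation for
$|\bs|^2$. Central moments follow from $\bC=\bv+\bs$. For example,
\begin{equation}\label{eq:third}
\av{C_iC_jC_k}=s_iP_{jk}+s_jP_{ik}+s_kP_{ij}+\rho s_is_js_k .
\end{equation}

\begin{lemma}\label{lem:prop}
The closure has the following properties.
\begin{enumerate}
\item It commutes with positive multiples of $f$ and with orthogonal maps
of $\bxi$. In case (G) it also commutes with translations and dilations of
$\bxi$.
\item Its fluxes are exact for isotropic densities. In case (G) this
includes all Maxwellians.
\item If $U\in\Omega_1$ and $\mT\geqslant0$, the extended functional is
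given by a positive measure on the quadric with at most $2D$ atoms.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The conditions \eqref{eq:compat} and \eqref{eq:rule} are linear in the
functional. Each of the listed maps of $\bxi$ lifts to an affine map of
$\R^D$ which multiplies $\gamma$ by a positive constant. Such a map
preserves both conditions, and $\bW$ is unique.

(2) In case (R) we get $\bW=0$, and the third moments of $f$ vanish. In
case (G), $f$ is radial about $\bu$, so $\bw=\bu$. The odd moments in
\eqref{eq:explicit} vanish. Both sides of the middle relation are multiples
of $\delta_{ij}$, and they have the same trace.

(3) Write $\mT=\sum_{i=1}^D\bt_i\bt_i^T$, where the $\bt_i$ are the columns
of $\mT^{1/2}\mathbf O$ and $\mathbf O$ is orthogonal. Since $e>0$, a
generic $\mathbf O$ gives $\mE\bt_i\neq0$ for all $i$. By
\eqref{eq:taylor}, the line $\bW+a\bt_i$ meets the quadric at two
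parameters $a_-<0<a_+$. Give these points the weights
\[
m_\pm=\frac{|a_\mp|}{a_\pm^2(a_+-a_-)} .
\]
Then $\sum m_\pm a_\pm^2=1$ and $\sum m_\pm a_\pm^3=0$. The sum of these
measures over $i$ has second moments $\mT$ and no third moments about
$\bW$. Since it lives on the quadric, it satisfies \eqref{eq:compat} and
therefore \eqref{eq:chart}. So its lower moments are $\rho$ and $\bj$.
\end{proof}

\subsection{Entropy and global hyperbolicity}
We need the derivative of the closure. Fix $U\in\Omega_1$ and a tangent
vector $X$, and let $\delta$ denote the derivative along $X$. For a fixed
polynomial $\phi\in\cP_3$, write $X(\phi)=\delta\av\phi$. Below, the
polynomial $\bc$ inside $X(\cdot)$ is frozen at the state $U$. Put
\[
\by=\delta\bW,\qquad \mY=X(\bc\bc^T).
\]

\begin{lemma}\label{lem:der}
The pair $(\by,\mY)$ is a system of linear coordinates for $X$, and
\begin{gather}
\delta\mT=\mY-\bj\by^T-\by\bj^T,\qquad
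\delta\kappa=-\kappa\,\bJ\cdot\by,\label{eq:d1}\\
X(c_ic_jc_k)=y_iT_{jk}+y_jT_{ik}+y_kT_{ij},\label{eq:d2}\\
X(\bc)=\mY\bJ+\kappa^{-1}\cL(\mE)\by .\label{eq:d3}
\end{gather}
\end{lemma}
\begin{proof}
Since $\delta\bc=-\by$, differentiating the definitions of $\mT$ and
$\kappa$ gives \eqref{eq:d1}, and differentiating \eqref{eq:rule} gives
\eqref{eq:d2}. By \eqref{eq:compat}, $X(\bc\,\gamma)=0$. We insert
\eqref{eq:taylor} and use
$X(\bc\,\bc^T\mE\bc)=e\by+2\mT\mE\by=\cL(\mE)\by$, which yields
\eqref{eq:d3}. Finally, $X(\gamma)=0$ determines $X(1)$. Thus $(\by,\mY)$
determines $X$, and the dimensions agree.
\end{proof}

We can now prove the major theorem of the paper.

\begin{theorem}\label{thm:main}
In both cases (G) and (R), the function
\begin{equation}\label{eq:eta}
\eta(U)=-\Big(\frac{\det\mT}{\kappa^2}\Big)^{1/(D+2)}
\end{equation}
is an entropy of the closed system \eqref{eq:sys}, with flux $\eta\bw$. Its
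Hessian is
\begin{equation}\label{eq:hess}
\eta''(X,X)=\frac{|\eta|}{D+2}\bigg[
\tr\big((\mT^{-1}\mY)^2\big)-\frac{\big(\tr(\mT^{-1}\mY)\big)^2}{D+2}
+\frac2\kappa\,\by^T(e\mT^{-1}+2\mE)\by\bigg],
\end{equation}
which is positive definite on $\Omega$. Hence the system is symmetric
hyperbolic on the whole realizable set.
\end{theorem}
\begin{proof}
Let $\Phi=\log(\det\mT/\kappa^2)$ and $p=\bc^T\mT^{-1}\bc$. We divide the
proof into three steps.

\smallskip\noindent\textbf{First step: the entropy flux.}
By \eqref{eq:d1} and $\mT^{-1}\bj=\bJ$,
\[
\Phi'X=\tr(\mT^{-1}\mY)-2\bJ\cdot\by+2\bJ\cdot\by=X(p).
\]
By \eqref{eq:d2}, $X(c_kp)=(D+2)y_k$. For $k\leqslant d$ we therefore get
\[
\Phi'(F_k'X)=X(\xi_kp)=w_k\,\Phi'X+(D+2)\,\delta w_k .
\]
Multiplication by $\eta/(D+2)$ gives $\eta'F_k'=(\eta w_k)'$.

\smallskip\noindent\textbf{Second step: convexity.}
Regard $X$ as a constant vector and differentiate $\Phi'X=X(p)$ along $X$.
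Since $\delta p=-\bc^T\mT^{-1}\delta\mT\,\mT^{-1}\bc-2\by^T\mT^{-1}\bc$,
equations \eqref{eq:d1} and \eqref{eq:d3} give
\begin{align*}
\Phi''(X,X)
&=-\tr\big((\mT^{-1}\mY)^2\big)+2\by^T\mT^{-1}\mY\bJ
-2\by^T\mT^{-1}X(\bc)\\
&=-\tr\big((\mT^{-1}\mY)^2\big)-\frac2\kappa\,\by^T(e\mT^{-1}+2\mE)\by .
\end{align*}
As $\eta=-\exp(\Phi/(D+2))$, this proves \eqref{eq:hess}. The matrix
$\mT^{-1}\mY$ is similar to a symmetric one, so
$(\tr(\mT^{-1}\mY))^2\leqslant D\tr((\mT^{-1}\mY)^2)$. Hence
\eqref{eq:hess} is positive unless $\mY=0$ and $\by=0$, that is, unless
$X=0$.

\smallskip\noindent\textbf{Third step: symmetry.}
As in \cite{FriedrichsLax}, differentiating $\eta'F_k'=(\eta w_k)'$ shows
that $\eta''F_k'=(\eta w_k)''-\eta'F_k''$ is a symmetric bilinear form. So
$\eta''$ is a symmetrizer of every $A(U,\bn)$.
\end{proof}

A smooth symmetric hyperbolic system on $\R^3$ is locally well-posed for
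$H^3$ perturbations of a constant solution, provided that the data take
values in a compact subset of the state space \cite[Chapter 2]{Majda}. This
gives the following result, in which the data may be arbitrarily far from
equilibrium.

\begin{corollary}\label{cor:lwp}
Consider the 3D 14-moment system with the collision terms \eqref{eq:coll},
and let $\bar U$ be a constant Maxwellian state. For all data
$U_0\in\bar U+H^3$ with values in $\Omega$, there are $t_0>0$ and a unique
solution $U\in C([0,t_0];\bar U+H^3)$ with values in $\Omega$.
\end{corollary}

\subsection{Characteristic speeds}
Let $U\in\Omega_1$ with $\mT\geqslant0$, and let $\bn\in\R^d$ be a unit
vector. The vector $X'=(A(U,\bn)-\bw\cdot\bn)X$ is given by
$X'(\phi)=X((\bn\cdot\bc)\phi)$. Let $(\by',\mY')$ be its coordinates.
Taking $\phi=\bc\bc^T$ and $\phi=\bc$, and using Lemma \ref{lem:der}, we
find
\begin{equation}\label{eq:jac}
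\mY'=(\bn\cdot\by)\mT+\by(\mT\bn)^T+(\mT\bn)\by^T,\qquad
\mY'\bJ+\kappa^{-1}\cL(\mE)\by'=\mY\bn .
\end{equation}
Put $\mathbf K=\frac12(\bJ\bn^T+\bn\bJ^T)$. The first equation gives
$\mY'\bJ=\cL(\mathbf K)\by$ and $\mY'\bn=\cL(\bn\bn^T)\by$. Since
$\mT_0>0$, Lemma \ref{lem:L} shows that $\cL(\mE)$ and $\cL(\bn\bn^T)$ are
invertible. Therefore $X'=0$ on the subspace
\[
N_0=\{X:\ \by=0,\ \mY\bn=0\},\qquad \dim N_0=D(D-1)/2 .
\]
On the quotient by $N_0$ we use the coordinates $\by$ and
$\br=\cL(\bn\bn^T)^{-1}\mY\bn$. The induced map $B$ is
\begin{equation}\label{eq:B}
\cL(\mE)\by'=\kappa\,\cL(\bn\bn^T)\br-\kappa\,\cL(\mathbf K)\by,\qquad
\br'=\by .
\end{equation}
We also put $\mH_\lambda=\lambda^2\mE+\lambda\kappa\mathbf K-\kappa\bn\bn^T$.

\begin{theorem}\label{thm:speed}
For $U\in\Omega$, the characteristic speeds are $\bw\cdot\bn$, with
multiplicity $D(D-1)/2$, and $\bw\cdot\bn+\lambda$, where $\lambda$ runs
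over the $2D$ roots of $\det\cL(\mH_\lambda)$. These roots are real and
nonzero. In case (R) all speeds lie in $(-1,1)$.
\end{theorem}
\begin{proof}
The first two statements follow by applying Lemmas \ref{lem:quad} and
\ref{lem:L} to \eqref{eq:B}. In case (R), $\kappa>0$ means $|\bw|<1$.
Suppose that $|\bw\cdot\bn+\lambda|\geqslant1$, so that $\lambda\neq0$. For
$\ba\in\R^D$ with $\bn\cdot\ba\neq0$, \eqref{eq:taylor} gives
\[
\ba^T\mH_\lambda\ba=(\bn\cdot\ba)^2\,
\gamma\Big(\bW+\frac{\lambda\ba}{\bn\cdot\ba}\Big)\geqslant0,
\]
because the argument of $\gamma$ has the component $\bw\cdot\bn+\lambda$
along $\bn$. For $\bn\cdot\ba=0$ we have
$\ba^T\mH_\lambda\ba=\lambda^2|\ba|^2$. By Lemma \ref{lem:L},
$\cL(\mH_\lambda)$ is invertible, so $\lambda$ is not a root.
\end{proof}

\subsection{A globally hyperbolic 13-moment system}
The velocity $\bw$ depends on the first 13 moments only. So the first two
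relations of \eqref{eq:explicit} close the 13-moment equations once
$\kappa$ is prescribed.

\begin{theorem}\label{thm:13}
Define $\bs$ by \eqref{eq:s}, and close the 13-moment equations by
\begin{equation}\label{eq:13}
\begin{gathered}
\av{v_iv_jv_k}=0,\qquad \av{v_iv_j|\bv|^2}=\kappa\av{v_iv_j},\\
\kappa=(\tr\mP+\rho|\bs|^2)\big(\rho^{-1}+\bs^T\mP^{-1}\bs\big).
\end{gathered}
\end{equation}
This closure is analytic, has the invariances of Lemma \ref{lem:prop}(1),
and is given by a positive measure. For all $\rho>0$, $\mP>0$ and
$\bu,\bq\in\R^d$, the flux Jacobian in the direction $\bn$ has a
symmetrizer which is analytic in the state and in $\bn$. In particular, the
system is globally hyperbolic.
\end{theorem}
\begin{proof}
Analyticity and the invariances are clear from \eqref{eq:s} and
\eqref{eq:13}. Complete the 13 moments to a vector $U\in\Omega_1$ by
choosing any $\kappa>0$. In the basis $(\bv,|\bv|^2-\kappa)$, the matrix
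$\mT$ is
\[
\begin{pmatrix}\mT_0&\kappa\rho\bs\\
\kappa\rho\bs^T&\kappa^2\rho-\kappa e\end{pmatrix},
\qquad \mT_0=\mP+\rho\bs\bs^T,\quad e=\tr\mT_0 .
\]
The Schur complement of $\mT_0$ equals
$\kappa^2(\rho^{-1}+\bs^T\mP^{-1}\bs)^{-1}-\kappa e$. It vanishes exactly
for the value of $\kappa$ in \eqref{eq:13}. Thus the 13 moments are
coordinates on the hypersurface $\Gamma=\{U\in\Omega_1:\det\mT=0\}$, and on
$\Gamma$ the matrix $\mT$ is positive semidefinite of rank $d$. Lemma
\ref{lem:prop}(3) provides the measure.

Let $\ba$ span the kernel of $\mT$. Since $\ba\cdot\bj=\ba^T\mT\bJ=0$, the
tangent space of $\Gamma$ is given by $\ba^T\delta\mT\,\ba=\ba^T\mY\ba=0$.
By \eqref{eq:jac}, $\ba^T\mY'\ba=0$ for every $X$. So $A(U,\bn)$ leaves the
tangent space invariant, and its restriction to this space is the Jacobian
of the 13-moment system. It is therefore enough to symmetrize $A(U,\bn)$
for $U\in\Gamma$. The Hessian \eqref{eq:hess} is singular there, and we use
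\eqref{eq:B} instead.

Let $N$ be the range of $\mT$. By Lemmas \ref{lem:L} and \ref{lem:quad},
$N\times N$ is invariant under $B$, and both the restriction and the
quotient map are invertible and have analytic symmetrizers. We claim that
they have no common eigenvalue. Such an eigenvalue $\lambda$ would be real
and nonzero, and would satisfy
\[
\tr(\mT\mH_\lambda)=0,\qquad
\cL(\mH_\lambda)\by=0\quad\text{for some }\by\in N\setminus\{0\}.
\]
Then $\mT\mH_\lambda\by=0$, which means $\bb^T\mH_\lambda\by=0$ for all
$\bb\in N$. Since $\mT_0$ is invertible, $\mE$ maps $N$ bijectively onto
$\R^d$. Hence $N\cap\bn^\perp$ has dimension $d-1\geqslant1$, and on this
space the form $\bb^T\mH_\lambda\bb=\lambda^2|\mE\bb|^2$ is positive
definite. It follows that $N=\R\by\oplus(N\cap\bn^\perp)$, and that the
form of $\mH_\lambda$ is nonnegative and nonzero on $N$. Lemma \ref{lem:L}
then gives $\tr(\mT\mH_\lambda)>0$, a contradiction.

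By Lemma \ref{lem:tri}, $B$ has an analytic symmetrizer. As $B$ is
invertible, the same lemma applied to the subspace $N_0$ gives one for
$A(U,\bn)-\bw\cdot\bn$, and hence for $A(U,\bn)$.
\end{proof}

For a 3D Maxwellian, \eqref{eq:13} gives $\kappa=3\theta$, while the true
value is $5\theta$. So this 13-moment system does not reproduce Fourier's
law. The fourteenth moment removes this defect.

\section{The 14-moment system near equilibrium}\label{sec:eq}
We now take case (G) with $d=3$ and the collision terms \eqref{eq:coll}.
The first step of the formal Chapman--Enskog expansion uses only the
collision terms and the fluxes at Maxwellians. Both are exact, so the
result is the same as for the Boltzmann equation:
\[
\sigma_{ij}=-\mu\big(\partial_iu_j+\partial_ju_i
-\tfrac23\delta_{ij}\partial_ku_k\big),\qquad
\bq=-\tfrac{15}4\mu\nabla\theta .
\]
Collisions need not decrease $\eta$, so the stability of the equilibrium
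requires a separate proof.

\subsection{The linearized system}
By a change of frame and units, we may assume that the equilibrium $\bar U$
has $\bu=0$ and $\rho=\theta=\mu=1$. Let the letters $\rho,\theta$ now
denote perturbations. To first order, $\bs=\frac25\bq$ and
$\kappa=5+5\theta+\Delta/3$. The closure gives \eqref{eq:third},
$\av{\bC\bC^T|\bC|^2}=\kappa\mP$ and
$\av{\bC|\bC|^4}=(25+15+20)\bs=24\bq$. By rotational invariance it suffices
to consider perturbations which depend on $x=x_1$. The longitudinal
variables satisfy
\begin{equation}\label{eq:long}
\begin{aligned}
&\partial_t\rho+\partial_xu_1=0, &
&\partial_t\sigma_{11}+\partial_x\big(\tfrac43u_1+\tfrac8{15}q_1\big)
=-\sigma_{11},\\
&\partial_tu_1+\partial_x(\rho+\theta+\sigma_{11})=0, &
&\partial_tq_1+\partial_x\big(\tfrac52\theta+\tfrac16\Delta\big)
=-\tfrac23q_1,\\
&\partial_t\theta+\tfrac23\partial_x(u_1+q_1)=0, &
&\partial_t\Delta+4\partial_xq_1=-\tfrac23\Delta .
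\end{aligned}
\end{equation}
For $i=2,3$ there is a transverse block
\begin{equation}\label{eq:trans}
\partial_tu_i+\partial_x\sigma_{1i}=0,\qquad
\partial_t\sigma_{1i}+\partial_x\big(u_i+\tfrac25q_i\big)=-\sigma_{1i},
\qquad \partial_tq_i=-\tfrac23q_i .
\end{equation}
The remaining variables $\sigma_{23}$ and $\sigma_{22}-\sigma_{33}$ decay
at unit rate. Grad's closure would add $\partial_x\sigma_{1i}$ to the
equation for $q_i$, $i=1,2,3$, and replace the coefficient $4$ by $8$.

Let $L=\mathcal Q'(\bar U)$ and $\bar A(\bn)=A(\bar U,\bn)$. For a wave
vector $\bk=k\bn$ with $k=|\bk|$, the linearized system has the symbol
$M(\bk)=L-\ri k\bar A(\bn)$. The eigenvalues $\lambda$ of $\bar A(\bn)$ are
$0$, $\pm1$ and $\pm\sqrt{(8\pm\sqrt{19})/3}$. Let $\Pi_\lambda(\bn)$ be
the eigenprojections, and put
$L_0(\bn)=\sum_\lambda\Pi_\lambda L\Pi_\lambda$. Below, $c$ and $C$ denote
positive constants.

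\begin{lemma}\label{lem:lin}
The following statements hold.
\begin{enumerate}
\item $\eta''(\bar U)(X,L_0(\bn)X)\leqslant-c|X|^2$ for all $X$ and $\bn$.
\item There is a smooth matrix $R(\bk)=I+O((1+k)^{-1})$, with bounded
inverse, such that $RM=(L_0-\ri k\bar A)R+O((1+k)^{-1})$.
\item $\|\exp(tM(\bk))\|\leqslant C\exp(-ck^2t/(1+k^2))$ for
$t\geqslant0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The eigenvalues $\omega$ of a transverse block of $M(\bk)$ solve
$(\omega+\frac23)(\omega^2+\omega+k^2)=0$. For \eqref{eq:long}, put
$r=3\omega$ and $m=3k^2$. Eliminating $\rho,\theta,\sigma_{11},\Delta$
gives
\begin{multline}\label{eq:disp}
r^6+7r^5+(16+16m)r^4+(12+82m)r^3\\
+(126m+45m^2)r^2+(60m+129m^2)r+90m^2=0 .
\end{multline}

(1) The eigenspaces of $\bar A$ are orthogonal for $\eta''(\bar U)$. By
rotational invariance, so are the blocks above. Hence we can treat each
eigenspace within each block separately. If it is one-dimensional, $L_0$
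acts on it as the limit of $\omega+\ri\lambda k$ for $k\to\infty$. These
limits are $-1$ for $\sigma_{23}$ and $\sigma_{22}-\sigma_{33}$, and
$-\frac23,-\frac12,-\frac12$ in \eqref{eq:trans}. For the nonzero
longitudinal speeds, \eqref{eq:disp} gives the limit
\[
-\frac{5a-31}{2a(a-8)}<0,\qquad a=3\lambda^2=8\pm\sqrt{19}.
\]
There remains the longitudinal part of $N_0$. At $\bar U$ we have
$c_4=|\bxi|^2-5$ and $\mT=\diag(1,1,1,10)$. The vectors in question have
$\by=0$ and $\mY=\diag(0,\alpha,\alpha,10\beta)$. For them
$\sigma_{11}=-\frac23\alpha$ and $\Delta=6\beta-4\alpha$, so the
$\mY$-coordinate of $LX$ is $\frac13\diag(2\alpha,-\alpha,-\alpha,-2\Delta)$.
The bilinear form of the bracket in \eqref{eq:hess} takes on $(X,LX)$ the
value
\[
-\tfrac1{45}\big(34\alpha^2-16\alpha\beta+15\beta^2\big),
\]
which is negative definite.

(2) The matrix
$K=\sum_{\lambda\neq\lambda'}\Pi_\lambda L\Pi_{\lambda'}/(\lambda-\lambda')$
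satisfies $\bar AK-K\bar A=L-L_0$. Take $R=I+\ri\chi(k)K/k$, where $\chi$
is smooth, vanishes for $k\leqslant k_0$, equals $1$ for $k\geqslant2k_0$,
and $k_0$ is large.

(3) For large $k$ the bound follows from (1) and (2). As $k\to0$, the
eigenvalues which tend to zero are $-k^2$ in \eqref{eq:trans}, and
$-\frac32k^2$ and $\pm\ri\sqrt{5/3}\,k-\frac76k^2$ in \eqref{eq:long}, up
to $O(k^3)$. Zero is a semisimple eigenvalue of $L$, and within each block
the first-order terms are distinct. So the corresponding eigenprojections
stay bounded \cite[Section II.2.3]{Kato}, and the bound holds for small
$k$.

By compactness, it remains to show that $\operatorname{Re}\omega<0$ for
every $k>0$. This is clear except for \eqref{eq:disp}. Up to positive
factors, the third to fifth rows of its Routh array are
\begin{gather*}
\big(50+15m,\ \ 411m+93m^2,\ \ 315m^2\big),\\
(a_1,a_2)=\big(600+1403m+579m^2,\ \ m(3000+5145m+1935m^2)\big),\\
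(b_1,b_2)=\big(m(96600+330183m+194523m^2+24822m^3),\ \ 315m^2a_1\big).
\end{gather*}
The last two rows have the entries $b_1a_2-a_1b_2$ and $b_2$. Both are
positive, since $a_2>3ma_1$ and $b_1>105ma_1$. Thus the first column of the
array is positive, and the Routh--Hurwitz criterion applies.
\end{proof}

\subsection{Nonlinear stability}
The passage from Lemma \ref{lem:lin} to the nonlinear system follows a
known scheme; see \cite{Sroczinski} for a general theory.

\begin{theorem}\label{thm:stab}
If $\varepsilon=\|U_0-\bar U\|_{H^3\cap L^1}$ is small enough, the solution
of Corollary \ref{cor:lwp} is global, and
$\|U(t)-\bar U\|_{H^3}\leqslant C\varepsilon(1+t)^{-3/4}$.
\end{theorem}
\begin{proof}
Let $V=U-\bar U$ and $A_i=F_i'$. We work on a time interval where
$\|V\|_{H^3}$ is small, and identify symbols with Fourier multipliers. Then
$\partial_tV=MV+\mathcal N$, where
\[
\mathcal N=-\big(A_i(U)-A_i(\bar U)\big)\partial_iV+O(|V|^2),\qquad
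\|\mathcal N\|_{L^1\cap L^2}\leqslant C\|V\|_{H^3}^2 .
\]
Lemma \ref{lem:lin}(3) and Duhamel's formula give
\begin{equation}\label{eq:low}
\|V(t)\|_{L^2}\leqslant C\varepsilon(1+t)^{-3/4}
+C\int_0^t(1+t-\tau)^{-3/4}\|V(\tau)\|_{H^3}^2\,\mathrm d\tau .
\end{equation}

Next put $Z=R\,(1+k^2)^{3/2}V$, so that $\|Z\|_{L^2}$ is equivalent to
$\|V\|_{H^3}$. We use Lemma \ref{lem:lin}(2), the usual commutator estimate
in $H^3$, and the fact that $R-I$ gains one derivative. They yield
\[
\partial_tZ+A_i(U)\partial_iZ=L_0Z+\mathcal R,\qquad
\|\mathcal R\|_{L^2}\leqslant C\big(\|V\|_{H^2}+\|V\|_{H^3}^2\big).
\]
Let $\mathcal E=\int\eta''(U)(Z,Z)\,\mathrm d\bx$. By Theorem
\ref{thm:main} we may integrate the transport term by parts, after
mollification. With Lemma \ref{lem:lin}(1) and interpolation of the $H^2$
norm, we obtain
\begin{equation}\label{eq:high}
\frac{\mathrm d\mathcal E}{\mathrm dt}+c\,\mathcal E
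\leqslant C\|V\|_{L^2}^2 .
\end{equation}
For $h(t)=\sup_{\tau\leqslant t}(1+\tau)^{3/4}\|V(\tau)\|_{H^3}$, the
inequalities \eqref{eq:low} and \eqref{eq:high} imply
$h\leqslant C\varepsilon+Ch^2$. If $\varepsilon$ is small, continuity gives
$h\leqslant2C\varepsilon$, and the local solution extends to all times.
\end{proof}

\section{Conclusion}\label{sec:con}
Conservation form, Galilean invariance, exactness at equilibrium, explicit
fluxes and global hyperbolicity can all hold in a 3D moment system with
heat flux. It suffices to keep 14 moments and to let the third moments of
$(\bxi,|\bxi|^2)$ vanish about one point. With 13 moments we obtain all of
these properties except exactness at equilibrium. We do not know whether
some 13-moment closure has them all, nor whether a globally hyperbolic
14-moment closure can have Grad's linearization. The accuracy of the new
systems far from equilibrium remains to be tested numerically.

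\end{document}
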